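\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\co}[2]{\langle #1\rangle_{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\par\noindent{\Large\bf Painlev\'e classification of variable-coefficient\\ KdV-like equations of arbitrary order}

\vspace{6mm}\par\noindent{\small
We consider semilinear polynomial evolution equations of any order $n\geqslant3$ whose coefficients are arbitrary holomorphic functions of $t$ and $x$. Such an equation has a principal Painlev\'e family with multiple poles if and only if a point transformation maps it to a time-dependent linear superposition of flows of the Korteweg--de Vries, Sawada--Kotera or Kaup--Kupershmidt hierarchy. This extends the fifth-order results of Vaneeva, Popovych and Sophocleous to all orders and to space-dependent coefficients. For integrability in the sense of the Painlev\'e test, it also answers their question on KdV-like equations with time-dependent coefficients.\par}
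\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Painlev\'e test of Weiss, Tabor and Carnevale~\cite{WTC} has been used since the 1980s to find the integrable members of classes of partial differential equations. It asks for Laurent series solutions that contain as many arbitrary functions as the general solution. Weiss~\cite{Weiss} showed that the flows of the Korteweg--de Vries (KdV), Sawada--Kotera (SK) and Kaup--Kupershmidt (KK) hierarchies have such expansions. The converse problem for constant-coefficient equations of low order was studied, e.g., in~\cite{BH,HO}.

For third-order KdV equations with variable coefficients the test was carried out by Joshi~\cite{Joshi}, Hlavat\'y~\cite{Hlavaty} and Brugarino~\cite{Brugarino}. Xu~\cite{Xu} applied it to the fifth-order class
\begin{gather}\label{fifth}
\begin{split}
&u_t+a(t)uu_{xxx}+b(t)u_xu_{xx}+c(t)u^2u_x+f(t)uu_x+g(t)u_{xxxxx}\\
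&\qquad+h(t)u_{xxx}+m(t)u+n(t)u_x+k(t)xu_x=0
\end{split}
\end{gather}
with $k=0$ and found three cases. Vaneeva, Popovych and Sophocleous~\cite{VPS} computed the equivalence groupoid of~\eqref{fifth}. They reduced these cases to the SK equation, the KK equation and a time-dependent superposition of two KdV flows, which is integrable by a theorem of Fuchssteiner~\cite{Fuchssteiner}. They then asked whether some integrable KdV-like equation with time-dependent coefficients cannot be produced by point transformations and such superpositions.

Equivalence groupoids have since been found for classes of arbitrary order, mainly for the purposes of group classification~\cite{BL,OBP}. The all-order theorem of Sanders and Wang~\cite{SW} concerns higher symmetries of homogeneous equations with constant coefficients. The published Painlev\'e classifications of variable-coefficient KdV-like equations that we know of treat one order at a time.

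In this paper we solve the Painlev\'e classification problem for all orders at once (Theorem~\ref{main}). Every coefficient may depend on both $t$ and $x$, and only one family of expansions is assumed to exist. The answer to the above question, in this setting, is negative.

Several tools are borrowed. Viewing a principal family as an invariant manifold is close to the approach of Hu and Yan~\cite{HY}. Formal wave solutions with controlled poles were used by Krichever~\cite{Krichever}, and their logarithmic derivatives give the canonical densities of~\cite{CLL,MSS}. The use of Miura maps for sufficiency follows~\cite{Weiss}. A bound on the pole order like that in Theorem~\ref{wave} is known for ordinary differential equations, see~\cite{Sobolevsky}.

\section{Principal families in classes of evolution equations}

Throughout, a \emph{function} is a holomorphic function of $(t,x)$, and all statements are local. A \emph{differential polynomial} is a polynomial in $u_i=\p^iu/\p x^i$ whose coefficients are functions. We write $D$ for the total $x$-derivative, $P_*=\sum P_{u_i}D^i$ for the linearization of $P$, and $\equiv$ for equality modulo total derivatives. The class under study is
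\begin{equation}\label{class}
u_t=F(t,x,u,u_1,\dots,u_n),\qquad n\geqslant3,
\end{equation}
where $F$ is a differential polynomial and $F_{u_n}$ is a nonvanishing function.

Fix a positive integer $p$, and give $u_i$ the weight $i+p$ and functions the weight $0$. The terms of $F$ of greatest weight are called dominant. Substitute
\[
u=\sum_{j\geqslant0}a_j(t)z^{j-p},\qquad z=x-\varphi(t),
\]
into~\eqref{class}. The leading power of $z$ gives an algebraic equation for $a_0$. In the $j$th subsequent equation, $a_j$ appears with a factor $Q(j)$, and the roots of the polynomial $Q$ are the resonances. We say that~\eqref{class} has a \emph{principal family} with poles of order $p$ if
\begin{itemize}\itemsep=0ex
\item $u_n$ is dominant, i.e., $F$ has weight $n+p$;
\item for some nonvanishing holomorphic root $a_0=\alpha(t,\varphi)$, the resonances are $-1$ and $n-1$ distinct positive integers;
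\item the compatibility conditions hold for arbitrary $\varphi$ and arbitrary resonant coefficients.
\end{itemize}
Nothing is assumed about other branches. Unless stated otherwise, $p\geqslant2$.

The point transformations
\begin{equation}\label{point}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=U^1(t,x)u+U^0(t,x),\qquad T_tX_xU^1\ne0,
\end{equation}
preserve the class~\eqref{class} and the weight of $F$. They map Laurent solutions to Laurent solutions and act triangularly on their coefficients, so they preserve principal families. We use them to set $F_{u_n}=1$ and $\alpha=1$. The recurrence then reads
\begin{equation}\label{rec}
\dot a_{j-n}-(j-n+1-p)\dot\varphi\,a_{j-n+1}=Q(j)a_j+Z_j,\qquad j\geqslant1.
\end{equation}
Here $a_0=1$, $a_i=0$ for $i<0$, and $Z_j$ is a polynomial in $a_1,\dots,a_{j-1}$ with coefficients holomorphic in $(t,\varphi)$. If $a_i$ has weight $i$, then $Z_j$ has weight at most $j$.

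Let $G$ be a set of $p$ positive integers. Let $\mathcal A$ be the ring of polynomials in the variables $a_s$, $s\geqslant1$, $s\notin G$, with coefficients holomorphic in $(t,\varphi)$. A \emph{pole manifold} $M$ with gap set $G$ is given by equations $a_g=f_g$, $g\in G$, where $f_g\in\mathcal A$ has weight at most $g$. Its generic element is the series $u=z^{-p}+\sum_{j\geqslant1}a_jz^{j-p}\in\mathcal A((z))$. Differential polynomials are evaluated on $M$ by putting $x=\varphi+z$. We denote the coefficient of $z^m$ by $\co{\cdot}{m}$ and put $\res=\co{\cdot}{-1}$. A series is \emph{regular} if it has no negative powers of $z$.

For a derivation $\delta$ of $\mathcal A$, the operator $\hat\delta=\delta-(\delta\varphi)\p_z$ is the corresponding derivative at fixed $x$. We say that $F$ \emph{preserves} $M$ if $\hat D_tu=F[u]$ for some derivation $D_t$ of $\mathcal A$ with $D_tt=1$.

\begin{lemma}\label{manifold}
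If~\eqref{class} has a principal family, then $F$ preserves a pole manifold. For each $g\in G$, either $g\leqslant n$ or $g-n\in G$.
\end{lemma}

\begin{proof}
Call the derivatives $a_r^{(i)}$, $i\geqslant0$, of the resonant coefficients and the derivatives $\varphi^{(i)}$, $i\geqslant1$, \emph{jets}. Give them the weights $r+in$ and $in-1$. We prove three statements by induction on $j\geqslant1$. There is at most one jet of weight $j$. The coefficient $a_j$ is a polynomial of weight at most $j$ in the jets. The jet of weight $j$, if it exists, enters $a_j$ with a nonzero constant coefficient.

By induction, the left side of~\eqref{rec} has weight at most $j$, and at most one jet with $i\geqslant1$ has weight $j$. If there is such a jet, it enters the left side with a nonzero constant coefficient and does not enter $Z_j$. A compatibility condition at $j$ would then fail, so $Q(j)\ne0$ and the statements follow. If there is none, then either $j$ is a resonance and $a_j$ is the only jet of weight $j$, or~\eqref{rec} expresses $a_j$ through jets of lower weight.

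Hence the $n$ resonances are distinct modulo $n$. Let $G$ be the set of positive integers that are not weights of jets. It clearly has the last property in the lemma. The resonances are obtained from $-1,1,2,\dots,n-2,n$ by adding $n$ once for each element of $G$, so their sum is $n(n-1)/2+n|G|$. On the other hand, no dominant term contains $u_{n-1}$, since $p\geqslant2$. Thus
\[
Q(j)=(j-p)(j-p-1)\cdots(j-p-n+1)+O(j^{n-2}),
\]
and the sum of the resonances is $n(n-1)/2+np$. So $|G|=p$. The triangular change from the jets to the $a_s$, $s\notin G$, identifies the ring of jets with $\mathcal A$, and we take $D_t={\rm d}/{\rm d}t$.
\end{proof}

The \emph{tangent space} $\mathcal T$ of $M$ consists of the series
\begin{equation}\label{tangent}
\hat\delta u=p\,\delta\varphi\,z^{-p-1}+\sum_{j\geqslant0}\big(\delta a_j-(j+1-p)a_{j+1}\delta\varphi\big)z^{j-p},\qquad \delta t=0.
\end{equation}
Put $d=p+1$ and $\Gamma=\{-p\}\cup\{g-p: g\in G\}$. Then $\mathcal T$ is cut out of $z^{-d}\mathcal A[[z]]$ by $d$ linear relations, which express the coefficient of $z^m$, $m\in\Gamma$, through the preceding coefficients. A differential polynomial $P$ is \emph{tangent} to $M$ if $P[u]\in\mathcal T$. If $F$ preserves $M$, then $(\hat D_t-F_*)\hat\delta u=[\hat D_t,\hat\delta]u$, so $\hat D_t-F_*$ maps $\mathcal T$ to itself.

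Let $\mathcal W$ be the set of Laurent series $\eta$ in $\kappa^{-1}$, with coefficients in $z^{-d}\mathcal A[[z]]$, such that $e^{\kappa z}\eta$ satisfies the relations defining $\mathcal T$. It is a module over $\mathcal A((\kappa^{-1}))$. Put
\[
N=\sum_{g\in G}g-\tfrac12(p+1)(p-2).
\]
This number is positive, because $\sum_{g\in G}g\geqslant p(p+1)/2$.

\begin{lemma}\label{W}
Every regular series $\eta_+\in\mathcal A[[z]]((\kappa^{-1}))$ is the regular part of a unique $\eta\in\mathcal W$. The leading coefficient in $\kappa$ of a nonzero element of $\mathcal W$ is regular. If $\eta=\eta_0+\eta_1\kappa^{-1}+\cdots\in\mathcal W$, then $\eta_1+N\eta_0/z$ is regular.
\end{lemma}

\begin{proof}
Write $\eta=\eta_++\sum_{i=1}^d\beta_i(\kappa z)^{-i}$. After division by $\kappa^m$, the relations become
\[
\frac{\co{\eta_+}{0}}{m!}+\sum_{i=1}^d\frac{\beta_i}{(m+i)!}+\cdots=0,\qquad m\in\Gamma.
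\]
Here $1/l!=0$ for $l<0$. The dots are linear in the $\beta_i$ and in the coefficients of $\eta_+$, with factors $O(\kappa^{-1})$. Multiplied by $(m+d)!$, the displayed terms form the polynomial
\[
\co{\eta_+}{0}(m+1)\cdots(m+d)+\sum_{i=1}^d\beta_i(m+i+1)\cdots(m+d)
\]
in $m$. A polynomial of degree less than $d$ is determined by its values on $\Gamma$. So the system determines the $\beta_i$ uniquely, and their order in $\kappa$ does not exceed that of $\eta_+$. To leading order the polynomial has the roots $\Gamma$. Comparing the coefficients of $m^{d-1}$ gives $\beta_1=-N\co{\eta_+}{0}$ to leading order.
\end{proof}

Define differential polynomials $h_0,\dots,h_{n-1}$ recursively by
\begin{equation}\label{riccati}
\sum_{i=0}^nF_{u_i}(\kappa+D+h)^i1=\kappa^n+O(\kappa^{-1}),\qquad h=\sum_{j=0}^{n-1}h_j\kappa^{-j}.
\end{equation}
The weight of $h_j$ is at most $j+1$, and its part of weight $j+1$ depends only on the dominant terms of $F$. Note that $F_{u_{n-1}}$ is a function. The first three steps show that $nh_0=-F_{u_{n-1}}$, that $nh_1+F_{u_{n-2}}$ is a function, and that
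\begin{equation}\label{h2}
nh_2\equiv-F_{u_{n-3}}+\frac{n-2}nF_{u_{n-1}}F_{u_{n-2}}.
\end{equation}

\begin{theorem}\label{wave}
Let $F$ have weight $n+p$, let $F_{u_n}=1$, and let $F$ preserve a pole manifold $M$. Then $p=2$, $G=\{1,g\}$ and $N=g+1$, and $F_{u_{n-2}}+nNu$ is a function. Moreover, $a_1=0$ and $\res h_j=0$ on $M$ for all $j\leqslant n-1$.
\end{theorem}

\begin{proof}
Conjugating $\hat D_t-F_*$ by $e^{\kappa z}$, we see that $\mathcal W$ is preserved by
\[
\Lambda=\sum_iF_{u_i}(\p_z+\kappa)^i-\kappa^n-\hat D_t=\kappa^{n-1}(n\p_z+F_{u_{n-1}})+O(\kappa^{n-2}).
\]
Start from the element $\eta\in\mathcal W$ whose regular part is the function $\eta_0=\exp(-\frac1n\int F_{u_{n-1}}{\rm d}x)$. Suppose that $\Lambda\eta=\kappa^{n-1-j}r+\cdots$ with $j\geqslant1$. By Lemma~\ref{W}, $r$ is regular, so $(n\p_z+F_{u_{n-1}})s=-r$ has a regular solution. Adding to $\eta$ the element of $\mathcal W$ with regular part $\kappa^{-j}s$ removes $r$. In the limit we obtain
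\begin{equation}\label{eta}
\eta=\eta_0+\eta_1\kappa^{-1}+\cdots\in\mathcal W,\qquad \Lambda\eta=0.
\end{equation}
Divide this equation by $\eta$ and compare with~\eqref{riccati}. The coefficient of $\kappa^{-j}$ in $\eta_z/\eta$ is $h_j$ for $j<n-1$, and it differs from $h_j$ by a function for $j=n-1$. The coefficients of $\ln(\eta/\eta_0)$ are Laurent series in $z$. Hence $\res h_j=0$.

By Lemma~\ref{W}, $h_1=(\eta_1/\eta_0)_z$ has the singular part $Nz^{-2}$. Thus $F_{u_{n-2}}$ has the singular part $-nNz^{-2}$. Its weight is at most $2$. This forces $p=2$, fixes the coefficient of $u$ in $F_{u_{n-2}}$, and gives $a_1=0$.
\end{proof}

From now on $p=2$. By~\eqref{tangent} and $a_1=0$, the singular part of any $v\in\mathcal T$ is a multiple of $z^{-3}$. The same holds for $F[u]=\hat D_tu$:
\begin{equation}\label{poles}
\co{F}{m}=0\ \ (m<0,\ m\ne-3),\qquad\mbox{and hence}\quad \res F=\res(xF)=0.
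\end{equation}

We shall often pass to top weights. Fix $(t,\varphi)$ and freeze all coefficients at this point. Let $M^{\rm top}$ be given by $a_1=0$ and by the part of $a_g=f_g$ of weight $g$. If $P$ has weight $w$, then $\co{P}{m}$ has weight at most $w+m$, and its part of this weight is $\co{P^{\rm top}}{m}$ evaluated on $M^{\rm top}$. If $F$ preserves $M$, then $F^{\rm top}$ is tangent to $M^{\rm top}$. Indeed, $D_t\varphi$ has weight at most $n-1$, so the terms $\p_tf_g$ and $(D_t\varphi)\p_\varphi f_g$ do not reach the weight $g+n$ in the equation $D_ta_g=D_tf_g$.

\section{Dominant parts of KdV-like equations}

In this section differential polynomials are homogeneous and have constant coefficients. Pole manifolds have the form $a_1=0$, $a_g=f_g$, with $f_g$ homogeneous of weight $g$ and independent of $(t,\varphi)$. We write $M_\infty$ for the set of all series $z^{-2}+\sum_{j\geqslant2}a_jz^{j-2}$. We scale the three classical equations as follows and attach a pole manifold $M_g$ to each:
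\[
\begin{array}{lll}
\mbox{KdV:}& K_3=D\sigma_3,\quad \sigma_3=u_2-6u^2, & M_3\colon\ a_3=0;\\[.5ex]
\mbox{SK:}& K_5=D\sigma_5,\quad \sigma_5=u_4-30uu_2+60u^3, & M_5\colon\ \Phi:=a_5-2a_2a_3=0;\\[.5ex]
\mbox{KK:}& K_5=u_5-15uu_3-\frac{75}2u_1u_2+45u^2u_1, & M_2\colon\ a_2=0.
\end{array}
\]
Let $J$ be the set of odd positive integers for KdV, and the set of positive integers coprime to $6$ for SK and KK. We use three known facts.
\begin{enumerate}\itemsep=0ex
\item[(F1)] The polynomial symmetries of each equation that do not involve $t$ and $x$ have a basis of commuting homogeneous total derivatives $K_j=u_j+\cdots$, $j\in J$~\cite{DS,SW}. For SK we write $K_7=D\sigma_7$.
\item[(F2)] Put $(e,e')=(1,-1)$, $(-2,1)$, $(1,-2)$ for KdV, SK, KK. For each $j\in J$ there is a polynomial flow $v_t=Y_j$ that the Miura map $u=(v^2+e'v_x)/(e^2-ee')$ sends to $u_t=K_j$, and that $w=v^2+ev_x$ sends to a polynomial flow for $w$~\cite{DS,FG,Weiss}.
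\item[(F3)] The KdV and SK flows $u_t=K_n$ have the solutions $u=-\p_x^2\ln(1+E_1+E_2+AE_1E_2)$, where $E_i=\varepsilon_i\exp(k_ix+k_i^nt)$~\cite{DJKM,SK}. With $y=k_1/k_2$, the factor $A$ is $\frac{(1-y)^2}{(1+y)^2}$ for KdV and $\frac{(1-y)^2(1-y+y^2)}{(1+y)^2(1+y+y^2)}$ for SK.
\end{enumerate}
Direct expansion on $M_\infty$ gives
\begin{gather}\label{table}
\begin{split}
&\res u^2=2a_3,\qquad \res(uu_2)=-\res u_1^2=12a_5,\qquad \res u^3=3a_5+6a_2a_3,\\
&\sigma_3=V_3z^{-2}-12a_3z^{-1}+\cdots,\qquad \sigma_5=V_5z^{-2}-180\Phi z^{-1}+\cdots,
\end{split}
\end{gather}
where $V_3=-12a_2$, $V_5=180a_2^2-60a_4$, and the dots are regular. All monomials of weights $3$, $5$ and $7$ are total derivatives.

\begin{lemma}\label{rigid}
Let $P\ne0$ have positive weight and order $r$, and let $M$ be a pole manifold. Then $P$ is not regular on $M$. If $P$ is tangent to $M$, then $P_{u_r}$ is a constant.
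\end{lemma}

\begin{proof}
Suppose that $P$ is regular and has the least weight among such polynomials. Then $P_*\hat\delta u=\hat\delta P$ is regular for all $\delta$. Take $\eta=1-N/(\kappa z)+O(\kappa^{-2})\in\mathcal W$. The series
\[
\sum_iP_{u_i}(\p_z+\kappa)^i\eta=\kappa^rP_{u_r}+\kappa^{r-1}\big(P_{u_{r-1}}-NP_{u_r}/z\big)+\cdots
\]
is regular. By minimality $P_{u_r}$ is a nonzero constant. Then $P$ has weight $r+2$ and does not contain $u_{r-1}$, so the second coefficient has a pole. This is a contradiction.

If $P[u]=\hat\delta u\in\mathcal T$, then $r\geqslant1$, since no power of $u$ lies in $\mathcal T$. As in Theorem~\ref{wave}, the operator $\sum P_{u_i}(\p_z+\kappa)^i-\hat\delta$ preserves $\mathcal W$. By Lemma~\ref{W}, $P_{u_r}$ is regular, and hence constant.
\end{proof}

\begin{lemma}\label{flows}
For $g\in\{2,3,5\}$, the polynomials of positive weight that are tangent to $M_g$ are exactly the multiples of the flows $K_j$, $j\in J$, of the corresponding hierarchy.
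\end{lemma}

\begin{proof}
Consider the series $v=e/z+\sum_{j\geqslant2}b_jz^{j-1}$. Its image under the Miura map of (F2) has $a_1=0$ and
\[
(e^2-ee')a_j=\big(2e+e'(j-1)\big)b_j+\sum_{i=2}^{j-2}b_ib_{j-i}.
\]
The coefficient of $b_j$ vanishes only for $j=g$. For SK we get $a_2=-b_2/2$, $a_3=-b_3/3$ and $a_5=b_2b_3/3$. So in all three cases the image of the family of series $v$ is $M_g$.

The series $w=v^2+ev_z$ is regular. Therefore the operator $e\p_z+2v$ sends both $Y_j[v]$ and $v_z$ to regular series. It sends $z^m$ to $e(m+2)z^{m-1}+\cdots$. It follows that $Y_j[v]$ is a multiple of $v_z$ plus $O(z)$. Thus $Y_j$ is tangent to the family of series $v$, and $K_j$ is tangent to $M_g$.

Conversely, let $P$ be tangent to $M_g$. Its Lie bracket with any $K_j$ is tangent, since it corresponds to the commutator of derivations. The bracket has no linear term, so it vanishes by Lemma~\ref{rigid}. Now apply (F1).
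\end{proof}

\begin{lemma}\label{twopoles}
Let $l\in\{1,2\}$. Suppose that $\co{P}{-m}=0$ on $M_\infty$ for $1\leqslant m\leqslant l+1$, $m\ne l$. Then $\co{P}{-l}$ is constant on $M_\infty$.
\end{lemma}

\begin{proof}
Take $u=x^{-2}+(x-s)^{-2}+\sum_{j\geqslant2}r_jx^{j-2}$, with a finite sum and $0<|s|<1$. Its expansions at both poles lie in $M_\infty$, and at $x=0$ we have $a_j=r_j+(j-1)s^{-j}$. The integral of $(x-s)^lP[u]$ over $|x|=1$ is holomorphic at $s=0$. It equals $-2\pi{\rm i}\,ls\co{P}{-l}$, evaluated at these $a_j$. So $\co{P}{-l}$ has degree at most one in $s^{-1}$. It has no linear term because $j\geqslant2$. Hence $\co{P}{-l}$ is invariant under translation by the vectors $((j-1)s^{-j})_j$, and these span the space of its arguments.
\end{proof}

\begin{lemma}\label{three}
Let $K=u_n+\cdots$, $n\geqslant3$, be tangent to a pole manifold $M$ with $g\leqslant n+1$. Then $M$ is $M_2$, $M_3$ or $M_5$.
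\end{lemma}

\begin{proof}
For $g=2,3$, homogeneity gives $f_g=0$. Let $g\geqslant4$.

Suppose that $g=n+1$. The coefficient $\co{K}{-2}$ vanishes on $M$ and has weight $n<g$, so it vanishes on $M_\infty$. By Lemma~\ref{twopoles}, $\res K$ vanishes on $M_\infty$ too. The coefficients $\co{K}{m}$, $m\leqslant-4$, also vanish there. Since $a_j$ enters $\co{K}{j-n-2}$ with the factor $Q(j)$, the polynomial $Q$ has the roots $-1,2,\dots,n-2,n,n+1$. The last relation defining $\mathcal T$ expresses $\co{K}{g-2}$ through the $a_s$ with $s<n+g$, so $n+g$ is a root as well. These are $n+1$ roots, which is impossible. Hence $g\leqslant n$.

Suppose that $g=n=4$, so $K=u_4-4Nuu_2+Bu_1^2+Cu^3$. By~\eqref{table}, $\res K$ contains $6Ca_2a_3$, whence $C=0$. Then $\co{K}{-4}=-24Na_2\ne0$, contrary to~\eqref{poles}. Thus $n\geqslant\nu:=\max(g,5)$.

\emph{The wave solution.} Write $u=-(\ln\tau)_{zz}$ with $\tau=z\exp\sum_{j\geqslant2}c_jz^j$, so that $a_j=-j(j-1)c_j$. The equation of $M$ becomes $c_g=f(c_2,\dots,c_{g-2})$. Take $\eta$ from~\eqref{eta} with $\eta_0=1$. Its singular part is a multiple of $(\kappa+\p_z)^2z^{-1}$, because the singular part of $e^{\kappa z}\eta$ is a multiple of $z^{-3}$. Hence both series
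\[
\xi=(1+\kappa^{-1}\p_z)^{-2}\eta\qquad\mbox{and}\qquad \xi^\circ=\frac{\tau(z-N/\kappa)}{\tau(z)},
\]
expanded in $\kappa^{-1}$, have at most simple poles. In $(\ln\xi)_z$ and $(\ln\xi^\circ)_z$ the coefficients of $\kappa^{-j}$, $j\leqslant n-1$, are differential polynomials of weight $j+1$. For $j=1$ both equal $Nu$.

We claim that $\xi=\xi^\circ+O(\kappa^{-\nu})$ after $\eta$ is multiplied by a suitable series independent of $z$. Suppose that $\xi=\xi^\circ+q\kappa^{-j}+\cdots$ with $j<\nu$. Then $q$ has at most a simple pole, and $q_z=P$ is a differential polynomial of weight $j+1$. It suffices to show that $P=0$, for then the factor $1-q\kappa^{-j}$ removes $q$. This is clear for $j=1$. For $2\leqslant j<g$ the singular coefficients of $P$ have weights less than $g$, so Lemma~\ref{twopoles} applies with $l=2$. The constant $\co{P}{-2}$ has positive weight and so vanishes. Then $P=0$ by Lemma~\ref{rigid}. The remaining case is $j=g=4$. Here $q=Bu_2+Cu^2+{\rm const}$, and $\co{q}{-2}=2Ca_2$ and $\co{q}{-4}=6B+C$ vanish. Again $P=0$.

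\emph{The last relation of $\mathcal T$.} Put $\chi=e^{\kappa z}\xi$, so that $\chi_{zz}=\kappa^2e^{\kappa z}\eta$. Since $\hat\delta u=-(\hat\delta\ln\tau)_{zz}$, this relation takes the form
\[
\co{\chi}{g}=\sum_{j=2}^{g-2}f_{c_j}\co{\chi}{j}+\zeta\co{\chi}{-1}\qquad\mbox{with some }\zeta\in\mathcal A.
\]
Here $\co{\chi}{-1}=O(\kappa^{-1})$, and replacing $\xi$ by $\xi^\circ$ produces an error $O(\kappa^{g+1-\nu})$. For $\chi^\circ=e^{\kappa z}\xi^\circ$, the terms of weight $i$ carry the power $\kappa^{g-i}$. So $\co{\chi^\circ}{g}=\sum f_{c_j}\co{\chi^\circ}{j}$ holds in all weights $i\leqslant\nu-2$.

Write the quadratic part of $f$ as $\frac12\sum_{i=2}^{g-2}\gamma_ic_ic_{g-i}$ with $\gamma_i=\gamma_{g-i}$. Put $\gamma_{g-1}=0$ and $y_i=1+\gamma_i$. At $\kappa=1$, to first order in the $c_i$,
\[
\chi^\circ=e^z\Big(1-\frac Nz\Big)\Big(1+\sum_ic_i\big((z-N)^i-z^i\big)\Big),\qquad
\Big\langle e^z\Big(1-\frac Nz\Big)\Big\rangle_{g-i}=\frac{-i}{(N-i)!}.
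\]
Comparing the coefficients of $c_i$ gives
\begin{equation}\label{y}
y_i=-\frac{(N-i)!}{i\,N!}\,C_{i+1},\quad 2\leqslant i\leqslant\nu-2,\qquad C_m=\p_z^N\big(e^z(z-N)^m\big)\big|_{z=0}.
\end{equation}
The $C_m$ are values of Charlier polynomials. From $\sum C_ms^m/m!=(1+s)^Ne^{-Ns}$ we get $C_{m+1}=-m(C_m+NC_{m-1})$, with $C_0=1$ and $C_1=0$. Thus $C_3=2N$, $C_4=3N(N-2)$ and $C_5=-4N(5N-6)$. Within the range of~\eqref{y}, this gives
\[
y_2=y_3=-\frac1{N-1},\qquad y_4=\frac{5N-6}{(N-1)(N-2)(N-3)}.
\]

If $g=4$, then $y_3=-\frac14$, which contradicts $\gamma_3=0$. If $g=5$, then $c_5=-\frac65c_2c_3$, which is the equation $a_5=2a_2a_3$ of $M_5$. If $g\geqslant6$, the recurrence with $m=g-2$ and~\eqref{y} give
\[
20y_{g-2}+5(N-4)y_{g-3}+N(N-5)y_{g-4}=0.
\]
Since $y_{g-i}=y_i$, the left side equals $-6N^2/\big((N-1)(N-2)(N-3)\big)\ne0$. So $g\geqslant6$ is impossible.
\end{proof}

\begin{lemma}\label{nontrivial}
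{\rm(a)} If $F=K_n$ is a KdV or SK flow, then $h_j\not\equiv0$ for $j\in J$, $j<n$.

{\rm(b)} The singular part of $\sigma_7$ on $M_\infty$ is $\lambda'\Phi z^{-3}+V_7z^{-2}+\lambda a_2\Phi z^{-1}$, where $\lambda'$ and $\lambda\ne0$ are constants and $V_7\ne0$ on $M_5$. Every $P$ of weight $8$ with $\res P=0$ on $M_5$ is a multiple of $\sigma_7$ modulo total derivatives.
\end{lemma}

\begin{proof}
(a) Differentiate the solution in (F3) with respect to $\varepsilon_2$ at $\varepsilon_2=0$, and put $\varepsilon_1=1$, $k_1=k>0$, $k_2=\kappa$. We obtain the solution $e^{\kappa x+\kappa^nt}\eta$ of the equation linearized at a soliton, where
\[
\eta=(1+\kappa^{-1}\p_x)^2\,\frac{1+AE_1}{1+E_1}.
\]
Thus $\eta_x/\eta=h+O(\kappa^{-n})$. The integral of $\eta_x/\eta$ over the real line is $\ln A=-N\sum_{j\in J}y^j/j$, with $y=k/\kappa$. So $\int h_j\,{\rm d}x=-Nk^j/j\ne0$.

(b) By Lemma~\ref{flows}, the singular coefficients of $\sigma_7$ other than $V_7=\co{\sigma_7}{-2}$ are divisible by $\Phi$. Their weights give the stated form. On a soliton, $\sigma_7=k^6u$. Hence $\sigma_7\not\equiv0$. Also $V_7=k^6$ at a pole of the soliton, where its expansion is even and so lies in $M_5$.

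Suppose that $P$ has weight $8$ and $\res P=0$ on $M_\infty$. Differentiating with respect to $a_j$ gives $\res(z^{j-2}\,\delta P/\delta u)=0$ for all $j\geqslant2$. So $\delta P/\delta u$ is regular, it vanishes by Lemma~\ref{rigid}, and $P\equiv0$. In particular $\lambda\ne0$. If $\res P=0$ only on $M_5$, then $\res P$ is a multiple of $a_2\Phi$, and we subtract a multiple of $\sigma_7$.
\end{proof}

\section{Integrable subclasses in the class of variable-coefficient\\ equations of arbitrary order}

We return to the class~\eqref{class}. It remains to control the terms of lower weight and the dependence on $t$ and $x$.

\begin{theorem}\label{main}
An equation~\eqref{class} has a principal family with poles of order $p\geqslant2$ if and only if it is locally reduced by a transformation~\eqref{point} to
\begin{equation}\label{canon}
u_t=K_n+\sum_{j\in J,\ 3\leqslant j<n}\theta_j(t)K_j,
\end{equation}
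where the $K_j$ are flows of one of the KdV, SK and KK hierarchies and $n\in J$. The functions $\theta_j$ are arbitrary. In this case $p=2$, and the set of resonances is
\[
R=\big(\{-1,2,3,\dots,n-2,n,n+1\}\setminus\{g\}\big)\cup\{n+g\},
\]
where $g=3$, $5$, $2$, respectively, and the string $2,\dots,n-2$ is empty for $n=3$.
\end{theorem}

\begin{proof}
Suppose that a principal family exists, and set $F_{u_n}=\alpha=1$. By Lemma~\ref{manifold} and Theorem~\ref{wave}, $p=2$ and $F$ preserves a pole manifold $M$ with $G=\{1,g\}$, $a_1=0$ and $g\leqslant n+1$. Lemmas~\ref{three} and~\ref{flows} show that $M^{\rm top}=M_g$ and $F^{\rm top}=K_n$ at every point. Steps 1--3 reduce $M$ itself to $M_g$.

\medskip\noindent\emph{Step 1. For $g\in\{3,5\}$ there is a differential polynomial $\rho=\sigma_g+(\mbox{lower weights})$ with $\res\rho=0$ on $M$.}

Let $g<n$. By Theorem~\ref{wave}, $\res h_g=0$. The top part of $h_g$ has constant coefficients and zero residue on $M_g$, and it is nontrivial by Lemma~\ref{nontrivial}(a). By~\eqref{table}, it is a nonzero multiple of $\sigma_g$ modulo total derivatives. This gives $\rho$.

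Let $g=n$, and let $H$ be the part of $F$ of weight $n+1$, frozen at a point. By~\eqref{table}, $D\sigma_n$ has a pole of order at most $3$ on $M_\infty$. So~\eqref{poles} implies that, on $M_n$, $H$ has zero residue and a pole of order at most $3$. For $n=3$ we have $H=\mu u_2+Bu^2$ and $6\mu+B=0$. For $n=5$ we have $H=\mu u_4+Buu_2+Cu_1^2+C'u^3$, and the coefficients of $z^{-6}$, $z^{-4}$ and $z^{-1}$ give
\[
120\mu+6B+4C+C'=0,\qquad 2B+C'=0,\qquad 2B-2C+C'=0.
\]
In both cases $H=\mu\sigma_n$. Hence $F=D\sigma_n+\mu(t,x)\sigma_n+(\mbox{weights}\leqslant n)$.

Formula~\eqref{h2} now gives $nh_2\equiv2N\mu u$. Since $\res(\mu u)=\mu_x$, we obtain $\mu_x=0$. Modulo terms of weight at most $n-2$, the equations $\co{F}{-2}=0$ and $\res F=0$ read
\[
\res\sigma_n=\mu V_n,\qquad \mu\res\sigma_n=0.
\]
As $V_n\ne0$ has weight $n-1$, we get $\mu=0$. So $-xF\equiv\sigma_n+(\mbox{lower weights})$, and its residue vanishes by~\eqref{poles}.

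\medskip\noindent\emph{Step 2. A shift of $u$.}

A shift $\tilde u=u+U^0(t,x)$ preserves the gauge and the terms of $F$ of weights $n+2$ and $n+1$. If $g=2$, then $M$ is given by $a_2=f_2(t,\varphi)$, and a shift reduces it to $M_2$. If $g=3$, then $\rho\equiv-6u^2+m_0u$ with a function $m_0$. A shift removes $m_0$, and then $M=M_3$. If $g=5$, then $\rho\equiv\sigma_5+m_1u^2+m_0u$. A shift removes $m_1$, and then $M$ is given by
\[
\Phi=\omega(t,\varphi),\qquad \omega=\tfrac1{180}\p_xm_0.
\]

\medskip\noindent\emph{Step 3. In the SK case $\omega=0$.}

Suppose that $\omega$ is not identically zero. We claim that if $P$ has weight at most $8$ and $\res P=0$ on $M$, then its part of weight $8$ is a total derivative when frozen at any point. By Lemma~\ref{nontrivial}(b) and integration by parts,
\[
P\equiv m_4\sigma_7+m_3u^3+m_2\sigma_5+m_1u^2+m_0u
\]
with some functions $m_i$. We examine $\res P$ weight by weight, using~\eqref{table} and Lemma~\ref{nontrivial}(b). The weights $6$, $5$, $4$, $3$ and $2$ give, in turn,
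\begin{gather*}
(\p_xm_4)V_7=0,\qquad 12m_3a_2a_3=0,\qquad (\p_xm_2)V_5=0,\\
2m_1a_3=0,\qquad \lambda m_4\omega a_2=0.
\end{gather*}
Hence $m_4=0$, which proves the claim.

If $n\geqslant11$, the claim for $P=h_7$ contradicts Lemma~\ref{nontrivial}(a).

If $n=7$, the claim for $P=F-D\sigma_7$ gives $F=D(\sigma_7+P_1)+P_2$, where $P_1$ and $P_2$ have weights at most $7$. Then $-xF\equiv\sigma_7+P_1-xP_2$ has zero residue, which contradicts the claim.

If $n=5$, then $H=F-D\sigma_5$ has weight at most $5$ by Step~1. By~\eqref{poles}, $\co{H}{-5}=\co{H}{-4}=0$ and $\co{H}{-2}=-180\omega$. Since $\co{uu_1}{-2}=-a_3$ and $\co{u^2}{-2}=2a_2$, the coefficients of $uu_1$, $u_3$, $u^2$ and $u_2$ in $H$ vanish in turn. Thus
\[
H=ru_1+su+w,\qquad s-2r_x=-180\omega,
\]
with functions $r$, $s$, $w$. Put $E=\delta\sigma_5/\delta u=-60(u_2-3u^2)$. We have $K_5=(D^3-24uD-12u_1)(u_2-3u^2)$ with a skew-adjoint operator, so $EK_5\equiv0$. Therefore
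\[
-180D_t\omega=D_t\res\sigma_5=\res(EH).
\]
The left side has weight at most $4$. Using $Eu_1=D(60u^3-30u_1^2)$ and~\eqref{table}, we find that the part of weight $5$ on the right is $720(s-2r_x)a_2a_3$. So $\omega=0$ in this case too.

\medskip\noindent\emph{Step 4. The form of $F$.}

Now $M=M_g$ does not depend on $t$, so $F$ is tangent to $M_g$ for each fixed $t$. Let $P(x,u,u_1,\dots)$ be any differential polynomial of weight $j+2\geqslant4$ that is tangent to $M_g$. By Lemma~\ref{flows}, its top part is $m(x)K_j$ with $j\in J$ and $j\geqslant3$.

Near a point where $m\ne0$, put $\tilde x=X(x)$ and $\tilde u=u/X_x^2$, where $X_x=m^{-1/j}$. The equation $u_t=P$ acquires the leading coefficient $1$, and $M_g$ becomes a pole manifold with $\tilde a_1=-X_{xx}/X_x^2$. Theorem~\ref{wave} gives $X_{xx}=0$. So $m$ is constant, and $P-mK_j$ is tangent and has lower weight. By induction,
\[
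F=\sum_{j\in J,\ 3\leqslant j\leqslant n}\theta_j(t)K_j+ru_1+su+w,
\]
where $r$, $s$, $w$ are functions and $ru_1+su+w$ is tangent to $M_g$. The coefficients of $z^{-2}$ and $z^{-1}$ give $s=2r_x$ and $s_x=r_{xx}$. Hence
\[
ru_1+su=\theta_1(t)u_1+\beta(t)(xu_1+2u).
\]
This expression is tangent, because $M_g$ is invariant under translations and scalings. So $w$ is tangent too. This means $w_x=0$ for KdV, $w=0$ for KK, and $w_{xxx}=12(wa_3+w_xa_2)$, i.e., $w=0$, for SK.

The transformation $\tilde x=e^{\int\beta\,{\rm d}t}x$, $\tilde u=e^{-2\int\beta\,{\rm d}t}u$ removes $\beta$ and multiplies the other terms by functions of $t$. In the KdV case we then remove $w(t)$ by $\tilde u=u-\int w\,{\rm d}t$. This shift preserves $M_3$, so by Lemma~\ref{flows} it turns $K_j$ into a combination of the $K_i$, $i\leqslant j$. A time-dependent translation of $x$ removes $\theta_1$, and a change of $t$ makes $\theta_n=1$. We arrive at~\eqref{canon}.

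\medskip\noindent\emph{Step 5. The converse.}

The right side $F$ of~\eqref{canon} is tangent to $M_g$ by Lemma~\ref{flows}. Put $S=\{-1,2,3,\dots\}\setminus\{g\}$. Then $S+n\subset S$, and $S\setminus(S+n)$ is the $n$-element set $R$. For a positive $j\in R$, the description of $\mathcal T$ shows that $\co{F}{j-n-2}$ either vanishes or is expressed through the $a_s$ with $s<j$. So $Q(j)=0$. Since $Q(-1)=0$ always holds, $R$ is the set of all resonances.

Choose $\varphi$ and the resonant coefficients arbitrarily. Define $a_1$ and $a_g$ by the equations of $M_g$, and define $a_j$, $j\in S+n$, by~\eqref{rec}. The series $u_t-F[u]$ satisfies the relations defining $\mathcal T$, and its coefficients of $z^{s-2}$, $s\in S$, vanish. Hence it is zero, and all compatibility conditions hold.
\end{proof}

Call an equation~\eqref{class} \emph{KdV-like} if $F$ has weight $n+2$ when $u_i$ is given the weight $i+2$. The class~\eqref{fifth} consists of such equations.

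\begin{corollary}\label{question}
A KdV-like equation has a principal family, with poles of any order, if and only if it is locally reduced to~\eqref{canon} by a transformation~\eqref{point}. In particular, no KdV-like equation of even order has a principal family.
\end{corollary}

\begin{proof}
For $p=1$ the nonlinear terms of $F$ have weights at most $n$. Then $u_n$ is the only dominant term, and the leading equation forces $a_0=0$. So $p\geqslant2$, and Theorem~\ref{main} applies.
\end{proof}

\section{Applications to fifth-order equations and Lax pairs}

\begin{corollary}
An equation~\eqref{fifth} with holomorphic coefficients and nonvanishing coefficient of $u_{xxxxx}$ has a principal family if and only if a transformation
\[
\tilde t=T(t),\qquad \tilde x=X^1(t)x+X^0(t),\qquad \tilde u=U^1(t)u+U^0(t)
\]
locally maps it to the SK equation, the KK equation or a KdV superposition $u_t=K_5+\theta(t)K_3$.
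\end{corollary}

\begin{proof}
The coefficients of the dominant terms depend only on $t$. So the gauge $F_{u_5}=\alpha=1$ is achieved by a transformation of the stated form, after which $F_{u_3}+5Nu$ depends only on $t$. By Step~4 this remains true after the shift of Step~2. Hence that shift does not depend on $x$. The transformations at the end of Step~4 also have the stated form. The converse follows from Theorem~\ref{main}.
\end{proof}

This recovers the list found in~\cite{Xu} and explained in~\cite{VPS}, and shows that a single principal family already forces it.

Lax pairs can be transferred in every order, as was done in~\cite{VPS} for the fifth order. The KdV, SK and KK hierarchies have the Lax operators
\[
L=\p_x^2-2u,\qquad L=\p_x^3-6u\p_x,\qquad L=\p_x^3-3u\p_x-\tfrac32u_x.
\]
The flow $u_t=K_j$ is equivalent to $L_t=[B_j,L]$, where $B_j$ is a constant multiple of the differential part of $L^{j/{\rm ord}\,L}$~\cite{DS}. Let~\eqref{point} map a given equation to~\eqref{canon}, and put $\theta_n=1$. Denote by $\tilde L$ and $\tilde B_j$ the operators obtained by replacing $\p_x$ with $X_x^{-1}\p_x$ and $u$ with $U^1u+U^0$. By the chain rule, the given equation is the compatibility condition of the isospectral problem
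\[
\tilde L\psi=\lambda\psi,\qquad \psi_t=\bigg(T_t\sum_j\theta_j(T)\tilde B_j+\frac{X_t}{X_x}\p_x\bigg)\psi.
\]
By (F1), every $K_i$ is a symmetry of~\eqref{canon}. This proves the following statement.

\begin{corollary}
Every equation~\eqref{class} that has a principal family with multiple poles has, locally, an isospectral Lax pair and commuting symmetries of arbitrarily high order.
\end{corollary}

\section{Discussion}

The reductions in~\cite{VPS} concern a fifth-order class with nine arbitrary functions of time. Theorem~\ref{main} shows that the same picture holds in every order, with all polynomial terms allowed and with coefficients depending on both variables. By Corollary~\ref{question}, point transformations and Fuchssteiner superpositions produce every KdV-like equation that passes the Painlev\'e test. The proof also constructs the reducing transformation, using algebraic operations, differentiation and quadratures.

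The result is local and requires holomorphic coefficients, which is the usual setting of the test. It uses the existence of a principal family as the criterion of integrability and makes no claim about other criteria. Principal families with simple poles occur for the Burgers and modified KdV hierarchies and are not classified here. Neither are equations whose leading coefficient depends on $u$. These two cases are the natural next steps towards the question about other hierarchies raised in~\cite{VPS}.

\end{document}
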